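\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cpw}{\operatorname{cpw}}
\newcommand{\Tab}{\mathit{Tab}}
\newcommand{\true}{\mathit{true}}

\title{Finding small-width connected path decompositions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dereniowski, Osula and Rz\k{a}\.zewski proved that one can decide in time $f(k)\cdot n^{O(k^2)}$ whether an $n$-vertex graph has connected pathwidth at most $k-1$.
We give a short, self-contained proof of their theorem, with the better bound $n^{O(k)}$.
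It rests on a Helly-type property: a search with $k$ searchers can be completed on a guarded set of contaminated vertices if and only if it can be completed on every union of at most $2k-2$ components of that set.
The algorithm is then a dynamic program with one table and one rule.
\end{abstract}

\section{Introduction}

A path decomposition $(X_1,\ldots,X_l)$ of a graph $G$ is connected if every union $X_1\cup\cdots\cup X_i$ induces a connected subgraph.
Such decompositions describe the monotone node search strategies that keep the cleared territory connected, and their least width is the connected pathwidth $\cpw(G)$; see~\cite{Der12,KPT}.
Answering a question of Fomin, Dereniowski, Osula and Rz\k{a}\.zewski~\cite{DOR} showed that $\cpw(G)\le k-1$ can be tested in time $f(k)\cdot n^{O(k^2)}$.
This note gives a simpler proof and lowers the exponent to $O(k)$.

The obvious dynamic program runs over all sets $U$ of contaminated vertices that have fewer than $k$ neighbors.
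There may be exponentially many of these, because deleting a few vertices can leave many components, and each of them may or may not belong to $U$.
We show that it suffices to run the program over the sets with at most $2k-2$ components.

\subsection{Related work}

We know of two earlier proofs.
The one in~\cite{DOR} groups the components of $G-S$ by their neighborhoods, and rearranges a decomposition until it is structured with respect to all `bottleneck' sets $S$ at once.
This requires a case analysis of how two bottlenecks interact, and the resulting algorithm calls itself on subgraphs with a smaller width bound.
Kant\'e, Paul and Thilikos~\cite{KPT} later obtained the stronger running time $2^{O(k^2)}n$.
They first compute an ordinary path decomposition, and then extend the typical sequences of Bodlaender and Kloks~\cite{BK} with connectivity information.
Our algorithm is slower than theirs; what we offer is a simpler argument.

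Several of our ingredients are known.
The passage from decompositions to vertex orderings is the connected form of the equality of pathwidth and vertex separation~\cite{Kin}.
From~\cite{DOR} we take two ideas: every partly cleared component holds a searcher, and a component is best cleared when the rest of the graph holds the fewest searchers.
For ordinary pathwidth, Ghazy, Greilhuber, Hartmann and Sharma~\cite{GGHS}, generalizing a reduction rule of Bodlaender, Jansen and Kratsch~\cite{BJK}, discard a component because another one, at least as wide, shows where it can be put back.
Lemma~\ref{lem:remove} follows the same principle.
Lemma~\ref{lem:expand} is the counting argument behind the expansion lemma of kernelization; see Thomass\'e~\cite{Tho}.
Finally, we use submodularity as in Tamaki's commitment lemma for directed pathwidth~\cite{Tam}; see also Nagamochi~\cite{Nag}.
To our knowledge, the Helly-type property (Lemma~\ref{lem:helly}) and the algorithm built on it are new.
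Everything we use is proved below.

\subsection{Motivation}

Tamaki's method gives a short $n^{O(k)}$ algorithm for pathwidth.
It does not carry over directly to the connected variant, since it intersects cleared sets, and an intersection of connected sets need not be connected.
Our aim is an equally elementary treatment that respects connectivity.
We modify a single strategy once, by postponing the work on some whole components.
No normal form of decompositions, no recursion on $k$ and no auxiliary decomposition are needed.

\subsection{Outline}

Section~\ref{sec:def} fixes the notation.
Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:analysis} proves its correctness and time bound.
Section~\ref{sec:open} poses two questions.

\section{Definitions}\label{sec:def}

Throughout, $k\ge1$ is an integer and $G=(V,E)$ is a simple graph with $n$ vertices.

\begin{definition}
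A \emph{path decomposition} of $G$ is a sequence $(X_1,\ldots,X_l)$ of subsets of $V$, called \emph{bags}, such that the bags containing any given vertex form a non-empty interval, and both ends of any edge lie in a common bag.
Its \emph{width} is $\max_i|X_i|-1$.
It is \emph{connected} if $G[X_1\cup\cdots\cup X_i]$ is connected for all $i$.
The least width of a connected path decomposition is denoted by $\cpw(G)$.
\end{definition}

A disconnected graph has no such decomposition, and a one-vertex graph has one of width $0$.
So we assume that $G$ is connected and $n\ge2$.

For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ that have a neighbor in $U$.
The \emph{components} of $U$ are the vertex sets of the connected components of $G[U]$, and $\kappa(U)$ is their number.
A \emph{part} of $U$ is a union of some, possibly none, of its components.
If $P$ is a part of $U$, then no edge joins $P$ to $U\setminus P$, and hence $N(P)\subseteq N(U)$.

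\begin{definition}
A \emph{clearing} of $U\subsetneq V$ is a sequence $U=U_0,U_1,\ldots,U_m=\emptyset$ in which each $U_{i+1}$ either equals $U_i$, or arises from $U_i$ by deleting one vertex that has a neighbor outside $U_i$.
The clearing is \emph{narrow} if $|N(U_i)|<k$ for all $i$.
The set $U$ is \emph{good} if it has a narrow clearing.
\end{definition}

One may think of $U_i$ as contaminated and of $N(U_i)$ as guarded, with one more searcher needed for the next move.
Since $G$ is connected, every $U\subsetneq V$ has a clearing.

\begin{observation}\label{obs:restrict}
Let $(U_i)$ be a clearing of $U$, and let $P\subseteq V$.
Then $(U_i\cap P)$ is a clearing of $U\cap P$.
If $P$ is a part of $U$, then also $N(U_i\cap P)\subseteq N(U_i)$.
In particular, every part of a good set is good.
\end{observation}
\begin{proof}
A neighbor outside $U_i$ is also outside $U_i\cap P$.
If $P$ is a part of $U$, then $U_i\cap P$ is a part of $U_i$.
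\end{proof}

\begin{observation}[submodularity]\label{obs:submod}
For $X,Y\subseteq V$ we have $|N(X\cap Y)|+|N(X\cup Y)|\le|N(X)|+|N(Y)|$.
\end{observation}
\begin{proof}
Put $N[X]=X\cup N(X)$, so that $|N(X)|=|N[X]|-|X|$.
Now use $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$.
\end{proof}

\section{The algorithm}\label{sec:alg}

\subsection{States}

A \emph{state} is a set $U\subsetneq V$ with $|N(U)|<k$ and $\kappa(U)\le 2k-2$.
We keep a boolean table $\Tab$ with one entry for each state, meant to record whether that state is good.

A set $U\subsetneq V$, with any number of components, is \emph{accepted} if $|N(U)|<k$ and $\Tab[P]=\true$ for every part $P$ of $U$ with $\kappa(P)\le 2k-2$.
Each such $P$ is a state, because $N(P)\subseteq N(U)$.

\subsection{The extension rule}

Set $\Tab[\emptyset]=\true$.
For a non-empty state $U$, set $\Tab[U]=\true$ if and only if some $v\in U$ has a neighbor outside $U$ and $U\setminus\{v\}$ is accepted.
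This rule reads only entries of states smaller than $U$.

\subsection{Summing up}

The algorithm fills in the table in order of increasing $|U|$.
It reports that $\cpw(G)\le k-1$ if and only if $V\setminus\{v\}$ is accepted for some $v\in V$.

\section{The analysis}\label{sec:analysis}

We first translate decompositions into clearings.

\begin{lemma}\label{lem:translate}
We have $\cpw(G)\le k-1$ if and only if $V\setminus\{v\}$ is good for some $v\in V$.
\end{lemma}
\begin{proof}
For an ordering $v_1,\ldots,v_n$ of $V$, write $U_i=\{v_{i+1},\ldots,v_n\}$.
The second condition says that there is an ordering in which every vertex except $v_1$ has an earlier neighbor, and $|N(U_i)|<k$ for all $i$.

Given such an ordering, let $X_i=N(U_{i-1})\cup\{v_i\}$, so $|X_i|\le k$.
A vertex $v_a$ lies in $X_i$ exactly when $a\le i\le b$, where $b$ is the largest index of a vertex equal or adjacent to $v_a$.
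Thus $(X_1,\ldots,X_n)$ is a path decomposition.
It is connected, since $X_1\cup\cdots\cup X_i=\{v_1,\ldots,v_i\}$.

Conversely, take a connected path decomposition with bags of size at most $k$, and order the vertices by the first bag containing them.
By connectivity, ties can be broken so that every vertex except $v_1$ has an earlier neighbor.
Let $i<n$, and let $X_p$ be the first bag containing $v_{i+1}$.
A vertex of $N(U_i)$ occurs in a bag of index at most $p$.
It also shares a bag with a vertex of $U_i$, and that bag has index at least $p$.
Hence $N(U_i)\subseteq X_p\setminus\{v_{i+1}\}$, and $|N(U_i)|<k$.
\end{proof}

The algorithm is justified by the following Helly-type property, which we derive from the two lemmas after it.

\begin{lemma}\label{lem:helly}
A set $U\subsetneq V$ with $|N(U)|<k$ is good if and only if all its parts with at most $2k-2$ components are good.
\end{lemma}

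\begin{lemma}\label{lem:expand}
If $U\subsetneq V$ and $\kappa(U)>2|N(U)|$, then $U$ has a part $A$ with $\kappa(A)\ge3$ such that, for every non-empty $T\subseteq N(A)$, more than $2|T|$ components of $A$ have a neighbor in $T$.
\end{lemma}
\begin{proof}
Let $A$ be an inclusion-minimal part of $U$ with $\kappa(A)>2|N(A)|$.
Then $\emptyset\ne A\ne V$, so $N(A)\ne\emptyset$ and $\kappa(A)\ge3$.
Given $T$, let $A'$ be the union of the components of $A$ with no neighbor in $T$.
Then $A'\subsetneq A$ and $N(A')\subseteq N(A)\setminus T$.
By minimality,
\[\kappa(A')\le 2|N(A')|\le 2|N(A)|-2|T|<\kappa(A)-2|T|.\qedhere\]
\end{proof}

The \emph{cost} $c(C)$ of a set $C\subsetneq V$ is the minimum of $\max_i|N(C_i)\cap C|$ over all clearings $(C_i)$ of $C$.
It counts the guards needed inside $C$, and it is used only in the next proof.

\begin{lemma}\label{lem:remove}
If $U\subsetneq V$ and $\kappa(U)>2|N(U)|$, then $U$ has a component $C$ such that $U$ is good whenever $U\setminus C$ is good.
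\end{lemma}
\begin{proof}
Take $A$ from Lemma~\ref{lem:expand}, and let $C$ be a component of $A$ of least cost.
Suppose that $W_0,\ldots,W_m$ is a narrow clearing of $U\setminus C$.
Our plan is to follow it while leaving $A$ untouched, to clear $C$ at the best moment, and then to catch up.

Let $t\ge1$ be the first index such that $W_t$ is disjoint from some component $D\ne C$ of $A$.
We claim that
\begin{equation}\label{eq:delay}
|N(W_i\cup A)|+|N(W_i)\cap D|\le|N(W_i)|<k\qquad\text{for all }i<t.
\end{equation}
Fix $i<t$ and put $T=N(A)\setminus N(W_i)$.
The vertices of $T$ lie outside $U$, so they have no neighbors in $W_i$.
By the choice of $A$, at least $|T|$ components of $A$ other than $C$ and $D$ have a neighbor in $T$; indeed, $2|T|-1\ge|T|$ when $T\neq\emptyset$.
None of these components is contained in $W_i$, and each of them meets $W_i$ because $i<t$.
Being connected, each contains a vertex of $N(W_i)$.
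Hence $|T|\le|N(W_i)\cap(A\setminus D)|$.
Together with $N(W_i\cup A)\subseteq(N(W_i)\setminus A)\cup T$, this proves~\eqref{eq:delay}.

Choose $j<t$ minimizing $|N(W_j\cup A)|$, and put $B=W_j\cup A$.
By Observation~\ref{obs:restrict}, the sets $W_0\cap D,\ldots,W_t\cap D$ form a clearing of $D$, and $N(W_i\cap D)\subseteq N(W_i)$.
So for some $i<t$ we have $|N(W_i)\cap D|\ge c(D)\ge c(C)$.
For this $i$, inequality~\eqref{eq:delay} and the choice of $j$ give
\begin{equation}\label{eq:room}
|N(B)|+c(C)<k.
\end{equation}

Let $C_0,\ldots,C_r$ be a clearing of $C$ that attains $c(C)$.
We clear $U$ in three phases.
\begin{enumerate}
\item \emph{From $U$ to $B$, through the sets $W_i\cup A$ for $i=0,\ldots,j$.}
The steps are legal because no edge joins $A$ to $U\setminus A$.
Each set has fewer than $k$ neighbors by~\eqref{eq:delay}.

\item \emph{From $B$ to $B\setminus C$, through the sets $(B\setminus C)\cup C_i$ for $i=0,\ldots,r$.}
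The steps are legal because no edge joins $C$ to $B\setminus C$.
For the same reason, the neighborhood of the $i$th set is contained in $N(B)\cup(N(C_i)\cap C)$, which has fewer than $k$ vertices by~\eqref{eq:room}.

\item \emph{From $B\setminus C$ to $\emptyset$, through the sets $W_i\cap B$ for $i=0,\ldots,m$.}
The steps are legal by Observation~\ref{obs:restrict}.
Since $W_i\cup B=W_{\min(i,j)}\cup A$, the choice of $j$ gives $|N(W_i\cup B)|\ge|N(B)|$.
Observation~\ref{obs:submod} then yields $|N(W_i\cap B)|\le|N(W_i)|<k$.
\end{enumerate}
Together the three phases form a narrow clearing of $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:helly}]
Parts of a good set are good by Observation~\ref{obs:restrict}.
For the converse, use induction on $\kappa(U)$.
If $\kappa(U)\le2k-2$, then $U$ is itself one of the parts in question.
Otherwise $\kappa(U)>2|N(U)|$, and we take $C$ from Lemma~\ref{lem:remove}.
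We have $N(U\setminus C)\subseteq N(U)$, and every part of $U\setminus C$ is a part of $U$.
So $U\setminus C$ is good by induction, and therefore $U$ is good.
\end{proof}

\paragraph*{Example.}
The bound $2k-2$ cannot be lowered.
For $k\ge2$, take a path on $k-1$ vertices and attach to each of them two pendant paths, each with two new vertices.
The set $U$ of new vertices has $2k-2$ components and $k-1$ neighbors.
It is not good, since any first deletion leaves a set with $k$ neighbors.
After any one component is removed, the rest is good: clear the other path attached to the same vertex, and then the remaining paths one at a time.

\medskip
It remains to check the table and to count its entries.

\begin{lemma}\label{lem:correct}
A state $U$ is good if and only if $\Tab[U]=\true$.
A set $U\subsetneq V$ is good if and only if it is accepted.
\end{lemma}
\begin{proof}
We prove both statements by induction on $|U|$; they hold for $U=\emptyset$.
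By the definition of a clearing, a non-empty state $U$ is good exactly when $U\setminus\{v\}$ is good for some $v\in U$ with a neighbor outside $U$.
So the first statement follows from the second one for smaller sets.
The second statement follows from Lemma~\ref{lem:helly} and the first one for the parts of $U$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\ge1$, one can decide whether an $n$-vertex graph $G$ satisfies $\cpw(G)\le k-1$ in time $n^{O(k)}$, and so in particular in time $f(k)\cdot n^{O(k^2)}$.
If it does, a connected path decomposition of width at most $k-1$ can be found within the same bound.
\end{theorem}
\begin{proof}
The algorithm is correct by Lemmas~\ref{lem:translate} and~\ref{lem:correct}.

Every component of a state $U$ is a component of $G-N(U)$.
Thus $U$ is determined by $N(U)$ together with one vertex from each of its components.
Hence there are at most $(n+1)^{k-1}(n+1)^{2k-2}$ states, and we can list them by trying all such choices.
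Filling in an entry takes at most $n$ acceptance tests, and so does the final answer.
Each test reads at most $(n+1)^{2k-2}$ entries.
With the table stored as a trie of characteristic vectors, the total time is $(n+1)^{5k-5}\cdot n^{O(1)}=n^{O(k)}$.

To find a decomposition, start from an accepted set $V\setminus\{v\}$.
Repeatedly delete a vertex with a neighbor outside the current set, choosing it so that the new set is accepted.
By Lemma~\ref{lem:correct}, this is possible until the set is empty, and it takes at most $n^2$ tests.
The result is a narrow clearing, which the proof of Lemma~\ref{lem:translate} turns into the required decomposition.
\end{proof}

\section{Open problems}\label{sec:open}

Our argument does not recover the fixed-parameter tractability proved in~\cite{KPT}.
Can Lemma~\ref{lem:helly} be used to give a comparably short proof of that result?
We also rely on the fact that the contaminated set only shrinks.
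Does a similar bound on the number of components hold for connected searching when recontamination is allowed?

\end{document}
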